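# The binding of holes on the triangular lattice: limits of the spiral phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-valley Hamiltonian for holes in the triangular t-J antiferromagnet is studied without the mean-field approximation. Clusters of holes are analyzed first. It is proved that, at every nonzero coupling, a cluster with a dipole moment cannot minimize the energy per hole. A finite density of holes is then considered. At small doping neither the normal nor the spiral Fermi liquid is the ground state. Either the spiral pitch vanishes faster than the doping, or the holes gather in aggregates of unbounded size.

## I. INTRODUCTION

A basic question about the t-J model is how a few holes modify the magnetic order of the Mott insulator. Shraiman and Siggia [1] showed that a mobile hole acts as a dipole on the spin background, and that aligned dipoles twist this background into a spiral.

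Azzouz and Dombre [2] worked out the theory for the triangular lattice. For $t<0$ the holes occupy three valleys, whose dipoles point at $120^\circ$ from one another and couple to the in-plane angle $\phi$ of the spins. Let $m$ be the hole mass, $g$ the coupling, $\rho$ the spin stiffness and $\delta$ the hole density. Their mean-field treatment gives a normal Fermi liquid for $mg^2/\rho<4\pi/3$. Above this value it gives a planar spiral with one occupied valley and pitch

$$|{\bf Q}|=g\delta/\rho ,\tag{1}$$

however small $\delta$ may be.

Later work on this lattice refined the one-hole problem [3]. On the square lattice, the stability of the spiral has been examined by mean-field and perturbative methods [4–6]. It is also known, for the square and honeycomb lattices, that the instantaneous one-magnon potential, which decays as $r^{-2}$, can bind two holes [7,8]. To our knowledge there is no corresponding result for clusters of arbitrary size, and no nonperturbative result on the spiral at finite density in these effective theories.

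In this paper both problems are treated for the Hamiltonian of Ref. [2], with quantized spin waves, any $g>0$ and a hard core supplemented by any bounded short-range interaction. The first result is that a cluster can minimize the energy per hole only if it contains equally many holes from the three valleys. The main result is a bound, Eq. (21), on the fraction of holes that belong to small clusters with a dipole moment. It excludes both mean-field phases at small doping. It also shows that $|{\bf Q}|/\delta\to0$ unless the holes aggregate without limit. The picture is analogous to the molecular limit of dilute Coulomb matter [9], with the dipole moment in the role of the charge.

Section II defines the model. Section III establishes the estimates which allow distant groups of holes to be separated. Clusters are studied in Sec. IV and a finite density of holes in Sec. V. The consequences for the spiral phase are drawn in Sec. VI, together with the limits of the analysis.

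## II. THE MODEL

### A. Effective Hamiltonian on the triangular lattice

The holes are spinless fermions with positions $X=({\bf x}_1,\dots,{\bf x}_N)$ and conserved valley indices $i_a\in\{1,2,3\}$. They move in the plane, or on a square torus of side $L$, where $\delta=N/L^2$. The Hamiltonian is

$$H=T+W+g\int{\bf P}\cdot\nabla\phi+\frac12\int\Bigl(\rho(\nabla\phi)^2+\frac{M^2}{\chi}\Bigr),\tag{2}$$

where $M$ is conjugate to $\phi$, the zero-point energy is subtracted, and

$$T=-\sum_a\nabla_a\cdot A_{i_a}\nabla_a,\qquad {\bf P}({\bf x})=\sum_a{\bf p}_{i_a}f({\bf x}-{\bf x}_a).$$

The ${\bf p}_i$ are unit vectors with ${\bf p}_1+{\bf p}_2+{\bf p}_3=0$. The $A_i$ are positive definite matrices, equal to $1/2m$ in Ref. [2].

A continuum theory needs a definition at short distance. The wave function is required to vanish when two holes are closer than one lattice spacing, our unit of length. The form factor $f$ is smooth, radial, supported in $|{\bf x}|<1/2$, and has integral 1. The term $W$ is any bounded pair potential of finite range, possibly valley dependent and possibly zero. In the plane, $H$ is assumed invariant under a rotation by $120^\circ$ combined with the cyclic permutation of the valleys.

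A group of holes has a *composition* ${\bf n}=(n_1,n_2,n_3)$, a size $|{\bf n}|=n_1+n_2+n_3$ and a dipole moment ${\bf D}({\bf n})=\sum_in_i{\bf p}_i$. It is called *neutral* if ${\bf D}=0$, that is if $n_1=n_2=n_3$, and *polarized* otherwise.

On the torus, $\nabla\phi$ includes a uniform twist ${\bf Q}$ with energy $\rho L^2Q^2/2+g{\bf Q}\cdot{\bf D}$. It is left free to relax, so that

$${\bf Q}=-g{\bf D}/\rho L^2.\tag{3}$$

### B. Spin-wave representation

Let $d\Gamma(\omega)$ denote the second quantization of a one-magnon operator $\omega$, and let $\Phi(v)=a(v)+a^\dagger(v)$. Then

$$H=T+W+d\Gamma(\omega)+\Phi(v)-\frac{g^2D^2}{2\rho L^2},\qquad v=-g(2\chi\omega)^{-1/2}\nabla\cdot{\bf P},\tag{4}$$

with $\omega=c|{\bf k}|$ and $c^2=\rho/\chi$. The last term of $H$ is absent in the plane. Operators are understood as quadratic forms.

Let $\Pi$ be the projector ${\bf k}{\bf k}/k^2$, taken equal to 1 at ${\bf k}=0$ on the torus. Completing the square shows that the last three terms of (4) are at least $-(g^2/2\rho)\|\Pi{\bf P}\|^2$. Because of the hard core,

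$$\|{\bf P}\|^2+\|\nabla{\bf P}\|^2+\|v\|^2+|W|\le CN.\tag{5}$$

Here and below $C$ depends only on the parameters of the model, and $C_K$ may also depend on an integer $K$. In particular $H\ge-CN$.

We write $E({\bf n})$ for the bottom of the spectrum in the plane at composition ${\bf n}$. On the torus, $E_L(N)$ denotes the lowest energy over all compositions of size $N$. The best energy per hole is

$$\mu=\inf_{{\bf n}\ne0}E({\bf n})/|{\bf n}|>-\infty.\tag{6}$$

## III. SEPARATION OF DISTANT HOLES

Throughout this section $s$ is a large length, and

$$\lambda=s^{-3/4},\qquad\ell=s^{7/8}.$$

We use the standard localization of bosons [10] in the following form. Let $S$ be a contraction between two one-magnon spaces. Second quantize the isometry $\xi\mapsto(S\xi,(1-S^\dagger S)^{1/2}\xi)$ and regard the second component as a spectator. This maps a state of the first field to a state, in general mixed, of the second. The reduced state of the holes is unchanged. The expectations of $d\Gamma(\omega')$ and $\Phi(v')$ in the new state equal those of

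$$d\Gamma(S^\dagger\omega'S)\quad\text{and}\quad\Phi(S^\dagger v')\tag{7}$$

in the old one. We call this a *transfer* by $S$.

### A. Soft spin waves

Choose smooth radial functions $\zeta,\bar\zeta$ of ${\bf k}/\lambda$, with $\zeta^2+\bar\zeta^2=1$, $\zeta=1$ for $k\le\lambda$ and $\zeta=0$ for $k\ge2\lambda$. Choose also a smooth dispersion $\omega_\lambda({\bf k})=\lambda\omega_1({\bf k}/\lambda)\ge c\lambda/2$ equal to $\omega$ for $k\ge\lambda$. Define

$$H_\lambda=T+W+U_\lambda+d\Gamma(\omega_\lambda)+\Phi(\bar\zeta v),\qquad U_\lambda=-\frac{g^2}{2\rho}\|\zeta\Pi{\bf P}\|^2.\tag{8}$$

The soft modes have been replaced by a static potential, and the remaining hard modes have a gap.

*(A) A state of either $H$ or $H_\lambda$ yields a state of the other, with the same distribution of hole positions and an energy higher by at most $CN\lambda^3$.*

To pass from $H$ to $H_\lambda$, transfer by $S=\bar\zeta$. The magnon terms which are lost satisfy

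$$d\Gamma(\zeta^2\omega)+\Phi(\zeta^2v)\ge-\|\omega^{-1/2}\zeta v\|^2.$$

The right side, together with the twist energy, equals $U_\lambda$. The energy therefore does not increase.

Conversely, take a state of $H_\lambda$ and attach a second field in the $X$-dependent coherent state of amplitude $\xi_X=-\omega^{-1}\zeta v$. For this field, $d\Gamma(\omega)+\Phi(\zeta v)$ has the value $-\|\omega^{-1/2}\zeta v\|^2$. Since $\xi_X$ is real in position space, the kinetic energy increases by at most $C\sum_a\|\nabla_a\xi_X\|^2$. Each term is bounded by $C\int_{k<2\lambda}k\,d^2k\le C\lambda^3$, and the corresponding sum on the torus obeys the same bound.

Now transfer by $S(\xi_1,\xi_2)=\bar\zeta\xi_1+\zeta\xi_2$. One has $S^\dagger\omega S\le\omega_\lambda\oplus\omega$ and $S^\dagger v=(\bar\zeta v,\zeta v)$, which proves (A).

### B. Hard spin waves

Let the holes be confined to open sets $\Omega_0,\dots,\Omega_M$, at mutual distances at least $s$, with a given composition in each. On the torus, each $\Omega_\alpha$ with $\alpha\ge1$ is assumed to come from a set of the plane lying at distance at least $s$ from its periodic images. The groups do not interact through $W$. Their antisymmetric wave functions form the tensor product of those of the separate groups.

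Let ${\bf P}_\alpha$ and $v_\alpha$ refer to group $\alpha$, and give each group a private hard field:

$$\tilde H=T+W+U_\lambda+\sum_\alpha\bigl[d\Gamma(\omega_\lambda)+\Phi(\bar\zeta v_\alpha)\bigr]_\alpha .\tag{9}$$

Field 0 lives on the original space, and the others on the plane.

*(B) A confined state of either $H_\lambda$ or $\tilde H$ yields a state of the other, with the same distribution of hole positions and an energy higher by at most $CNs^{-3}$.*

If the magnon terms have a positive expectation, we first replace the field by its vacuum. Otherwise $|\Phi|\le\frac12d\Gamma(\omega_\lambda)+CN$ bounds the magnon energy by $CN$. In both cases the mean number of magnons is at most $CN/\lambda$.

Three convolution kernels occur: the kernel $\kappa$ of $\omega_\lambda$, that of the map ${\bf P}\mapsto\bar\zeta v$, and that of $\bar\zeta^2\Pi$. Their symbols are smooth and are homogeneous for $k\ge2\lambda$. Away from the origin the kernels are thus bounded by

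$$C_q|{\bf x}|^{-\nu}(1+\lambda|{\bf x}|)^{-q}\quad\text{for every }q,\tag{10}$$

with $\nu=3,\ 5/2,\ 2$ respectively. On the torus they are summed over periods. Since $\lambda\ell=s^{1/8}$, their parts at $|{\bf x}|>\ell/2$ have $L^1$ norms smaller than any power of $1/s$. We call these parts *tails*. By Young's inequality their operator norms are equally small.

Let $d({\bf x})$ be the distance to $\bigcup_\alpha\Omega_\alpha$, and set

$$\vartheta=\frac\pi2\min\Bigl\{1,\Bigl[\frac{3(\ell+d)}s\Bigr]^{16}\Bigr\},\qquad j=\cos\vartheta,\qquad\bar j=\sin\vartheta .$$

Then $j=\sum_\alpha j_\alpha$, where $j_\alpha$ is supported within $s/3$ of $\Omega_\alpha$. Moreover $1-j\le Cs^{-4}$ where $d\le\ell$.

The operator $\omega_\lambda-j\omega_\lambda j-\bar j\omega_\lambda\bar j$ has the kernel $\kappa({\bf x}-{\bf y})[1-\cos(\vartheta({\bf x})-\vartheta({\bf y}))]$. With $z=|{\bf x}-{\bf y}|/\ell$, one has

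$$|\vartheta({\bf x})-\vartheta({\bf y})|\le16\,\vartheta({\bf x})\,z(1+z)^{15}.$$

The Schur test and (10) then bound this operator, in both directions, by $C\vartheta^2/\lambda\ell^2=Cs^{-1/4}\lambda\vartheta^2$. On the other hand, $\bar j\omega_\lambda\bar j\ge2c\lambda\vartheta^2/\pi^2$. For large $s$ it follows that

$$j\omega_\lambda j\le\omega_\lambda-c\lambda\vartheta^2/\pi^2 .\tag{11}$$

The same holds for each $j_\alpha$, with the angle $\vartheta_\alpha$ built from $\Omega_\alpha$ alone.

To split the field, transfer by $S\xi=(j_\alpha\xi)_\alpha$. To merge the fields, transfer by the adjoint, $(\xi_\alpha)\mapsto\sum_\alpha j_\alpha\xi_\alpha$. The terms $j_\alpha\omega_\lambda j_\beta$ with $\alpha\ne\beta$ involve only tails, as do the differences between torus and plane. By (11), the free magnon energy therefore increases by no more than a tail times the number of magnons.

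The coupling functions produced by (7) are $\sum_\alpha j_\alpha\bar\zeta v_\alpha$ when splitting and $(j_\alpha\bar\zeta v)_\alpha$ when merging. They differ from those of the initial Hamiltonian in two ways:

- by $(1-j_\alpha)\bar\zeta v_\alpha$ within distance $\ell$ of $\Omega_\alpha$;
- by terms bounded pointwise by a constant times the modulus of a tail convolved with $|{\bf P}|$.

By (5), the total difference has norm at most $Cs^{-4}\sqrt N$. It changes the energy by at most $Cs^{-4}\sqrt N\sqrt{N/\lambda}\le CNs^{-3}$. This proves (B).

We shall also need to merge the fields of two groups in the plane when $\Omega_1$ and $\Omega_2$ are discs which follow the mean positions of the groups. The transfer then depends on $X$. We implement it by the isometry

$${\cal V}(\xi_1,\xi_2)=(j_1\xi_1+j_2\xi_2,\ \xi_1\sin\vartheta_1,\ \xi_2\sin\vartheta_2).$$

Since ${\cal V}^\dagger\nabla_a{\cal V}=0$, the only new term is a kinetic energy bounded by $C\,d\Gamma(|\nabla\vartheta_1|^2\oplus|\nabla\vartheta_2|^2)$. As $|\nabla\vartheta_\alpha|^2\le C\vartheta_\alpha^2/\ell^2$ and $\ell^{-2}\ll\lambda$, it is absorbed by the last term of (11). Statement (B) thus holds for this merging too.

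### C. Additivity of the energy

Suppose now that each group $\alpha\ge1$ has at most $K$ holes, and that these groups contain $n$ holes altogether. Let ${\cal E}$ be the lowest energy of $H$ under the confinement. Let ${\cal E}_\alpha$ be that of group $\alpha$ alone in $\Omega_\alpha$, computed in the plane for $\alpha\ge1$. Then

$$\Bigl|{\cal E}-\sum_\alpha{\cal E}_\alpha\Bigr|\le C_K\bigl(\lambda\sqrt{Nn}+\lambda^2N\bigr).\tag{12}$$

Indeed, by (A) and (B) it suffices to show that $U_\lambda$ is additive to this accuracy. The kernel of $\zeta^2$, smeared with the form factors, is bounded by $C\lambda^2(1+\lambda|{\bf x}|)^{-3}$. The small groups and their images are more than $1/\lambda$ apart. Hence

$$\Bigl\|\zeta\sum_{\alpha\ge1}{\bf P}_\alpha\Bigr\|^2\le C_K\lambda^2n,\qquad\sum_{\alpha\ge1}\|\zeta{\bf P}_\alpha\|^2_{\rm plane}\le C_K\lambda^2n .$$

Since $\|{\bf P}_0\|^2\le CN$ and $\|\Pi\|=1$, the Cauchy–Schwarz inequality gives (12).

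### D. Localization of the holes

For a real Lipschitz function $h(X)$ and a constant $E$, one has the usual identity

$$\langle h\psi,(H-E)h\psi\rangle={\rm Re}\langle h^2\psi,(H-E)\psi\rangle+\Bigl\langle\psi,\sum_a\nabla_ah\cdot A_{i_a}\nabla_ah\;\psi\Bigr\rangle.\tag{13}$$

We apply it to a partition of unity of the kind used for many polarons [11]. Let $\eta$ be smooth and supported in $|{\bf x}|<s$, with $\int\eta^2=1$ and $\int|\nabla\eta|^2\le C/s^2$. For a set of points $Y$ with the same composition as $X$, define

$$h_Y(X)^2=\text{average over }\pi\text{ of }\prod_a\eta({\bf x}_a-{\bf y}_{\pi a})^2,$$

where $\pi$ runs over the permutations which preserve the valleys. Multiplication by $h_Y$ respects the Fermi statistics, and $\int h_Y^2\,dY=1$. The Cauchy–Schwarz inequality gives $\int|\nabla_ah_Y|^2dY\le C/s^2$. For a normalized $\psi$, therefore,

$$\int\langle h_Y\psi,Hh_Y\psi\rangle\,dY\le\langle\psi,H\psi\rangle+CN/s^2 .\tag{14}$$

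In the state $h_Y\psi$, the holes can be matched with the points of $Y$, valley by valley, at distances less than $s$.

Two points will be said to be linked at scale $R$ if they are closer than $R$. The connected components are called *$R$-clusters*. The $s$-neighborhoods of distinct $3s$-clusters of $Y$ are at least $s$ apart, so that (12) is available for $h_Y\psi$.

## IV. PROPERTIES OF THE CLUSTERS

### A. Size of a bound cluster

We work in the plane. A composition ${\bf n}$ is called *strictly bound* if $E({\bf n})$ lies below

$$\Sigma=\min\bigl[E({\bf n}')+E({\bf n}'')\bigr],$$

the minimum being taken over all splittings ${\bf n}={\bf n}'+{\bf n}''$ into nonempty parts. A single hole counts as strictly bound. Let $\Delta(X)$ be the largest distance between two holes.

*(C) If ${\bf n}$ is strictly bound, there is $\beta>0$ such that, for all large $b$, some state supported in $\Delta\le b$ has energy at most $E({\bf n})+O(e^{-\beta b})$.*

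This is clear for one hole. Otherwise we follow Agmon's method [12], in a form which does not require an eigenvector. Put $E=E({\bf n})$ and $G=\Sigma-E>0$.

For a state supported in $\Delta\ge\Delta_0$, use (14) with $s=\Delta_0/3|{\bf n}|$. Every $Y$ which contributes has at least two $3s$-clusters. By (12), the energy is at least $\Sigma-o(1)$ as $\Delta_0\to\infty$. Next apply (13) to a partition $h_0^2+h_1^2=1$ which depends on $\Delta$ and varies between $\Delta_0$ and $2\Delta_0$. For a fixed large $\Delta_0$ this gives

$$H-E\ge G/2-G\,{\bf 1}_{\Delta\le2\Delta_0}.\tag{15}$$

Choose a normalized $\psi$ with $\|(H-E)\psi\|\le e^{-2\beta b}$, and take $h=e^{\beta\min(\Delta,b)}$. Equations (13) and (15) yield

$$(G/2-C\beta^2)\|h\psi\|^2\le Ge^{4\beta\Delta_0}+1.$$

For small $\beta$, the probability that $\Delta\ge b/2$ is thus $O(e^{-\beta b})$. Cutting $\psi$ off between $b/2$ and $b$, and using (13) once more, proves (C).

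### B. Binding of two polarized clusters

*If ${\bf n}\ne{\bf n}'$ are strictly bound and both polarized, then*

$$E({\bf n}+{\bf n}')<E({\bf n})+E({\bf n}').\tag{16}$$

The static interaction of the two dipoles at separation ${\bf y}$ is

$$V({\bf y})=-\frac{g^2}{2\pi\rho}({\bf D}\cdot\nabla)({\bf D}'\cdot\nabla)\ln|{\bf y}|=\frac{g^2DD'}{2\pi\rho}\,\frac{\cos(2\theta_{\bf y}-\theta_{\bf D}-\theta_{{\bf D}'})}{y^2}.\tag{17}$$

We first show that this potential binds for every positive definite inverse mass matrix $A$. The isotropic case is the mechanism of Refs. [7,8].

In the coordinates $A^{-1/2}{\bf y}$, with polar form $(e^\sigma,\tau)$, the potential reads $e^{-2\sigma}w(\tau)$ with $w\not\equiv0$. It is the divergence of a field homogeneous of degree $-1$. Its integral over any annulus therefore vanishes, and $\int w\,d\tau=0$.

Take $u=u_0(\sigma)(1-\epsilon w(\tau))$. Up to a positive factor, its energy is

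$$\int u_0'^2\,d\sigma\int(1-\epsilon w)^2d\tau+\int u_0^2\,d\sigma\Bigl[-2\epsilon\int w^2d\tau+O(\epsilon^2)\Bigr].$$

This is negative for small $\epsilon>0$ and a slowly varying $u_0$ of compact support. After rescaling, we have a real smooth $u$, compactly supported in $|{\bf y}|\ge2$, with

$$\int u^2=1,\qquad\int(\nabla u\cdot A\nabla u+Vu^2)=-\gamma<0.\tag{18}$$

We use this result with $A=|{\bf n}|^{-2}\sum_{a\in{\bf n}}A_{i_a}+|{\bf n}'|^{-2}\sum_{a\in{\bf n}'}A_{i_a}$.

Now let $s$ be large, and put $b=\sqrt s$ and $u_s({\bf y})=u({\bf y}/s)/s$. By (C) and (A), there are states $\psi,\psi'$ of $H_\lambda$ for the two compositions, supported in $\Delta\le b$. Their energies exceed $E({\bf n})$ and $E({\bf n}')$ by at most $O(\lambda^3)$. Let ${\bf R}$ and ${\bf R}'$ be the mean positions of the two groups. Keeping the two fields distinct, form

$$\Psi_{\bf z}=u_s({\bf R}-{\bf R}')\,\psi\otimes\psi'_{\bf z},$$

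where $\psi'_{\bf z}$ is $\psi'$ translated by ${\bf z}$, field included.

We average over ${\bf z}$, as in Ref. [13]. The norms satisfy $\int\|\Psi_{\bf z}\|^2d{\bf z}=1$, and ${\bf R}-{\bf R}'$ is distributed according to $u_s^2$. By (13), the prefactor adds $\int\nabla u_s\cdot A\nabla u_s$ to the kinetic energy. Since $\zeta^2\Pi=\Pi-\bar\zeta^2\Pi$, the part of $U_\lambda$ which couples the groups equals $V({\bf R}-{\bf R}')+O(b/s^3)$, up to a tail. Hence, for some ${\bf z}$, the normalized $\Psi_{\bf z}$ has

$$\langle\tilde H\rangle\le E({\bf n})+E({\bf n}')-\gamma s^{-2}+O(s^{-9/4}).\tag{19}$$

The discs of radius $b$ around ${\bf R}$ and ${\bf R}'$ are at least $s$ apart. The two fields can therefore be merged by the moving version of (B), at a cost $O(s^{-3})$.

It remains to antisymmetrize between the groups. On the support of the state, the positions determine the two bunches of holes. Because ${\bf n}\ne{\bf n}'$, they also determine which bunch is which. Different assignments of the labels thus give terms with disjoint supports, and antisymmetrization leaves the energy unchanged.

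Finally we return to $H$ by (A), at a cost $O(s^{-9/4})$. The term $-\gamma s^{-2}$ dominates all the errors, and (16) follows.

In particular, two holes from different valleys bind. Their pair has the dipole moment opposite to that of the third valley, so it binds a third hole:

$$E(1,1,1)<E(1,1,0)+E(1,0,0)<3E(1,0,0).$$

### C. Dipole moment of the optimal clusters

**First result.** *For every $g>0$ and every polarized composition,*

$$E({\bf n})>\mu|{\bf n}|.\tag{20}$$

Suppose the contrary, and let ${\bf n}$ be a smallest polarized composition with $E({\bf n})=\mu|{\bf n}|$. If it were not strictly bound, it would split into two parts whose energies add up to at most $\mu|{\bf n}|$. By (6), both parts would have energy $\mu$ per hole. At least one of them would be polarized, contrary to the choice of ${\bf n}$. So ${\bf n}$ is strictly bound.

Rotate it by $120^\circ$. The resulting composition ${\bf n}'$ is strictly bound, is polarized and has the same energy. It differs from ${\bf n}$ because its dipole moment has been rotated. Equation (16) now gives $E({\bf n}+{\bf n}')<\mu|{\bf n}+{\bf n}'|$, which contradicts (6).

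## V. MOTION OF A FINITE DENSITY OF HOLES

We return to the torus. In a given state, let ${\cal P}_K(R)$ be the mean fraction of the holes which belong to polarized $R$-clusters of at most $K$ holes.

**Main result.** *For every $g>0$ and every $K$ there is a constant $C_K$ with the following property. For all $N$, $L$ and $R\ge1$ such that $\delta R^2\le1/8$, every $N$-hole state satisfies*

$${\cal P}_K(R)\le C_K\Bigl[R^{-3/2}+\frac{\langle H\rangle-E_L(N)+1}N\Bigr].\tag{21}$$

The idea is to dismantle the small polarized clusters and to reassemble their holes, more favorably, in the empty parts of the system.

The composition is conserved and can be taken fixed. By enlarging $C_K$, we may assume that $s=R/5$ is large and that $N\ge K^2$. The latter implies $L\ge2KR$.

There are finitely many compositions of size at most $K$. By (20), there is therefore $\varepsilon>0$ such that

$$E({\bf n})\ge(\mu+2\varepsilon)|{\bf n}|\qquad\text{for all polarized }{\bf n}\text{ with }|{\bf n}|\le K.\tag{22}$$

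By (6), and since compactly supported wave functions are dense, there is also a composition ${\bf m}$ which has energy at most $(\mu+\varepsilon)|{\bf m}|$ when confined to a disc of some radius $b\ge1$. Both ${\bf m}$ and $b$ are fixed once $K$ is given, and we may assume $s\ge b$.

Apply the localization (14). For a given $Y$, call a $3s$-cluster *bad* if it is polarized and has at most $K$ points. Let $n=n(Y)$ be the total number of points in bad clusters. Take for $\Omega_1,\Omega_2,\dots$ the $s$-neighborhoods of the bad clusters, and for $\Omega_0$ that of all the remaining points. Each bad neighborhood has diameter at most $3Ks$, so the condition on periodic images holds. Equations (12) and (22) give

$$\frac{\langle h_Y\psi,Hh_Y\psi\rangle}{\|h_Y\psi\|^2}\ge{\cal E}_0+(\mu+2\varepsilon)n-C_K(\lambda\sqrt{Nn}+\lambda^2N).\tag{23}$$

We now construct a competing state with the same ${\cal E}_0$. Place on the torus a square grid of $\lfloor L/3s\rfloor^2$ points. Since $\delta R^2\le1/8$, there are at least $5N$ of them. Their spacing is at least $3s$, so each point of $Y$ is closer than $3s$ to at most four grid points. At least $N$ grid points are thus at distance $3s$ or more from $Y$.

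In discs of radius $b$ around these points, put $\lfloor n/|{\bf m}|\rfloor$ copies of ${\bf m}$. Put the remaining holes, fewer than $|{\bf m}|$, in one disc each. All the discs are at least $s$ from one another and from $\Omega_0$. The total number of holes is again $N$. Using (12), with $K$ replaced by $\max(K,|{\bf m}|)$, we find

$$E_L(N)\le{\cal E}_0+(\mu+\varepsilon)n+C_K(1+\lambda\sqrt{Nn}+\lambda^2N).\tag{24}$$

The unknown energy ${\cal E}_0$ cancels between (23) and (24). Since $2C_K\lambda\sqrt{Nn}\le\varepsilon n/2+2C_K^2\lambda^2N/\varepsilon$, we obtain, with a new constant,

$$\frac{\langle h_Y\psi,Hh_Y\psi\rangle}{\|h_Y\psi\|^2}\ge E_L(N)+\frac\varepsilon2\,n(Y)-C_K(1+\lambda^2N).$$

Multiply by $\|h_Y\psi\|^2$, integrate over $Y$ and use (14). As $\lambda^2=s^{-3/2}$, the average of $n(Y)$ satisfies

$$\langle n\rangle\le C_K\bigl[\langle H\rangle-E_L(N)+1+NR^{-3/2}\bigr].\tag{25}$$

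It remains to pass from $Y$ to the true positions. Holes matched with points linked at scale $3s$ are closer than $5s=R$. Each $R$-cluster of $X$ is therefore matched with a union of $3s$-clusters of $Y$. If it is polarized and has at most $K$ holes, one of these $3s$-clusters is bad. Hence $N{\cal P}_K(R)\le K\langle n\rangle$, and (21) is proved.

## VI. SPIRAL PHASES

Let ${\cal L}_K(R)$ be the mean fraction of the holes in $R$-clusters of more than $K$ holes. Neutral clusters do not contribute to ${\bf D}$, so that $|{\bf D}|\le N({\cal P}_K+{\cal L}_K)$. For ground states, in the thermodynamic limit, Eqs. (3) and (21) give

$$|{\bf Q}|\le\frac{g\delta}\rho\Bigl[C_KR^{-3/2}+{\cal L}_K(R)\Bigr],\qquad\delta R^2\le\frac18 .\tag{26}$$

This bound replaces the mean-field law (1).

Let ${\cal N}(R)$ be the mean number of other holes within distance $R$ of a hole. A hole in an $R$-cluster of more than $K$ holes has at least $K$ others within distance $KR$. Thus

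$${\cal L}_K(R)\le{\cal N}(KR)/K.\tag{27}$$

Three consequences follow.

*i) Both mean-field phases are excluded at small doping.* In a dilute Fermi liquid, normal or spiral, the pair distribution is bounded, so that ${\cal N}(R)\le C\delta R^2$. An isolated hole is polarized, hence ${\cal P}_1(R)\ge1-{\cal N}(R)$. Fix $R$ so that $C_1R^{-3/2}\le1/4$. For small $\delta$ and large $N$, Eq. (21) gives

$$\langle H\rangle-E_L(N)\ge N/2C_1 .$$

Any such state lies above the ground state by an energy per hole which does not vanish with $\delta$. This holds on both sides of the threshold $mg^2/\rho=4\pi/3$.

*ii) Without aggregation there is no spiral at order $\delta$.* Suppose that the ground states satisfy

$${\cal N}_*=\sup_R\ \limsup_{\delta\to0}\ {\cal N}(R)<\infty,$$

as is the case for a homogeneous gas of clusters of bounded size. In (26) and (27), let $\delta\to0$, then $R\to\infty$, then $K\to\infty$. One finds

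$$\lim_{\delta\to0}|{\bf Q}|/\delta=0.\tag{28}$$

In the same limit, all but a vanishing fraction of the holes belong to neutral clusters, whose charge is a multiple of three. The cancellation of the dipoles is therefore local. It does not result from an average over spiral domains.

*iii) A spiral with linear pitch requires unbounded aggregates.* Suppose that $|{\bf Q}|\ge\alpha g\delta/\rho$, with $\alpha>0$, along a sequence $\delta\to0$. By (26), for every $K$ there is a length $R_K$, independent of $\delta$, such that ${\cal L}_K(R_K)\ge\alpha/2$ for small $\delta$. A fixed fraction of the holes then sits in arbitrarily large aggregates while the mean density tends to zero, as happens with phase separation or stripes.

The threefold symmetry was used only to rotate a nonzero dipole moment into a different one. Equations (20), (21) and (26) therefore hold for any finite set of conserved valleys whose unit dipoles are permuted by a nontrivial rotation symmetry. This covers the square-lattice theory restricted to planar distortions. It does not cover the full square-lattice theory, in which two spin-wave modes couple to noncommuting dipoles.

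The results concern the effective Hamiltonian (2). Its derivation from the t-J model, including the conservation of the valley numbers, is taken from Ref. [2] and is not proved here. We have not decided between the situations ii) and iii), a choice which is expected to depend on $g$ and $W$. Nor have the constants $C_K$ been evaluated. They involve binding energies which can be very small when $mg^2/\rho$ is not large, and mean-field theory may remain a useful guide at densities where the bound clusters overlap. It does not, however, give the limit of small doping for any nonzero value of the coupling.
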